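# The variational characterisation of the fuzzy Boltzmann equation without regularisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erbar and He characterised the solutions of the fuzzy Boltzmann equation as the zeros of a non-negative entropy–dissipation functional. Their proof rests on a chain rule for the entropy, obtained through four successive regularisations of the curve. We give a short proof in which the curve is not regularised: we truncate the logarithm and apply dominated convergence. The majorant comes from one elementary estimate, which says that the one-particle ratio $f(x,v')/f(x,v)$ has a finite moment of small positive order with respect to the collision rate. The proof also needs weaker hypotheses on the kernels and on the moments.

## 1. Introduction

### Known results

Erbar [E] gave a variational characterisation of the spatially homogeneous Boltzmann equation. Erbar and He [EH, Theorem 1.1 and §4.4] extended it to the *fuzzy* Boltzmann equation, which has free transport and delocalised collisions. The substance of both results is a chain rule for the entropy along every curve of finite action.

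The proof in [EH, §4.3] convolves the curve with a Gaussian in $x$ and with a Gaussian in $v$, adds a positive profile, and mollifies in time. Removing these four regularisations requires:

- the commutation of Gaussian convolution with collisions;
- bounds on Gaussian convolutions of the kernels and of their reciprocals;
- pointwise bounds on the logarithm of the regularised density and on its gradient;
- convergence of both dissipation potentials under convolution;
- an estimate of the commutator between velocity convolution and transport.

Related later proofs, for homogeneous equations, also regularise. Basile, Benedetto, Bertini and Heydecker [BBBH, Proposition 3.1] prove a chain rule for hard spheres by regularising in velocity and time, and Basile and Benedetto [BB] do the same for general bounded binary collision models. The short variational argument of Basile, Benedetto and Orrieri [BBO] quotes the chain rule of [BBBH]. For solutions of the homogeneous equation, the entropy identity goes back to Lu [Lu].

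### What is new

We prove the theorem of [EH], including its chain rule, with none of the four regularisations and none of the five ingredients above. Only standard real analysis is used.

Truncating the logarithm is a familiar way to prove chain rules for jump processes [PRST]; see also [HLS]. For a jump process it works because truncation decreases the size of a two-point difference $\log f(y)-\log f(x)$. A collision involves the four-point difference
$$\log f'+\log f'_*-\log f-\log f_* ,$$
which can vanish while its truncation is large.

The new step is Lemma 2. It bounds this error by a function that does not depend on the truncation level and is exponentially integrable with respect to the collision rate. No entropy or dissipation bound is needed for it.

Two classical ideas also enter, and we prove what we need of both. One is the change of variables $v\mapsto v'$ from the cancellation lemma of [ADVW]. The other is renormalisation along characteristics, as in [DL].

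The argument gives more than the original theorem. The collision kernel need not be continuous or bounded below, and the spatial kernel can be any bounded, even, non-negative Borel function. Fewer moments are required. Finally, finite dissipation of weak solutions is a conclusion rather than a hypothesis, and is obtained without any existence or uniqueness theory.

## 2. Setting and statement

### Collisions

Let $d\ge2$, $\langle v\rangle=\sqrt{1+|v|^2}$, $\Omega=\mathbb R^{4d}\times S^{d-1}$ and $d\sigma=dx\,dx_*\,dv\,dv_*\,d\omega$. Put
$$v'=v-((v-v_*)\cdot\omega)\,\omega,\qquad v_*'=v_*+((v-v_*)\cdot\omega)\,\omega .$$
The *collision* $(v,v_*)\mapsto(v',v_*')$ and the *exchange* $(x,v)\leftrightarrow(x_*,v_*)$ are commuting involutions of $\Omega$ that preserve $\sigma$. A prime and a star denote composition with them. Thus, for $f=f(x,v)$,
$$f_*=f(x_*,v_*),\qquad f'=f(x,v'),\qquad f'_*=f(x_*,v_*').$$
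We write
$$\overline\nabla\varphi=\varphi'+\varphi_*'-\varphi-\varphi_*,\qquad F=ff_*,\qquad F'=f'f_*' .$$

The kernel is a Borel function $K$ on $\Omega$ such that, for some $p\ge0$ and $C_K<\infty$,
$$K=K'=K_*,\qquad 0\le K\le C_K\langle v-v_*\rangle^p. \tag{K}$$
In [EH], $K=B(v-v_*,\omega)\,k(x-x_*)$, where $B$ has these symmetries and is comparable to $\langle v-v_*\rangle^\kappa$ for some $\kappa\le1$, and $k(z)=Ce^{-\gamma\langle z\rangle}$. So (K) holds with $p=\max(\kappa,0)$.

### Curves and weak solutions

Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures on $\mathbb R^{2d}$. Let $(\mathcal U_t)$ be a Borel family of signed measures on $\Omega$ with $\int_0^T|\mathcal U_t|(\Omega)\,dt<\infty$. The pair solves the *transport collision rate equation*, written $(\mu,\mathcal U)\in\mathrm{TCRE}_T$, if
$$\frac d{dt}\int\varphi\,d\mu_t-\int v\cdot\nabla_x\varphi\,d\mu_t=\frac14\int_\Omega\overline\nabla\varphi\,d\mathcal U_t \tag{1}$$
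in distributions on $(0,T)$, for every $\varphi\in C_c^\infty(\mathbb R^{2d})$.

The fuzzy Boltzmann equation is
$$\partial_tf+v\cdot\nabla_xf=\int(F'-F)\,K\,dx_*\,dv_*\,d\omega .$$
A *weak solution* is a curve of probability densities $f\in C([0,T];L^1(\mathbb R^{2d}))$ that satisfies (1) with the *Boltzmann flux*
$$\mathcal U^f_t=(F_t-F_t')\,K\sigma .$$

The entropy is $\mathcal H(\mu)=\mathcal H(f)=\int f\log f$ if $\mu$ has density $f$, and $+\infty$ otherwise. Our hypothesis on curves is
$$\mathcal H(\mu_0)<\infty,\qquad \int(|x|^2+|v|^2)\,d\mu_t<\infty\ \text{ for all }t,\qquad \int_0^T\!\!\int\langle v\rangle^p\,d\mu_t\,dt<\infty. \tag{H}$$
It follows from the hypothesis of [EH], which asks for $\mathcal H(\mu_0)<\infty$ and for finite, time-integrable moments of order $2$ in $x$ and $2+p$ in $v$.

The second moments in (H) serve only to give
$$f_t\log^-f_t\le(|x|^2+|v|^2)f_t+e^{-|x|^2-|v|^2}\in L^1 \tag{2}$$
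whenever $\mu_t$ has a density $f_t$. Here $a^\pm=\max(\pm a,0)$. In particular, $\mathcal H(\mu_t)>-\infty$ for all $t$.

### Dissipation potentials

We fix functions $\Psi^*,\theta,G$ with the following properties. All of them follow from the assumptions in [EH, §4.2].

- $\Psi^*:\mathbb R\to[0,\infty)$ is even, convex, differentiable and superlinear, with $\Psi^*(0)=0$. For some $c_1,c_2>0$, it satisfies $\Psi^*(r)\le c_1e^{c_2r}$ for $r\ge0$.
- $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, $\theta(y,z)\le\max(y,z)$, and $\theta(y,z)>0$ exactly when $yz>0$.
- $G:[0,\infty)^2\to[0,\infty]$ is Borel, and $G(y,z)=0$ exactly when $y=z$.
- For $y,z>0$,
$$(\Psi^*)'\big(\log\tfrac yz\big)\,\theta(y,z)=y-z,\qquad G(y,z)=\tfrac14\Psi^*\big(\log\tfrac yz\big)\,\theta(y,z). \tag{3}$$

Let $\Psi\ge0$ be the convex conjugate of $\Psi^*$. Since $\Psi^*$ is even, Young's inequality and its equality case read
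$$|rw|\le\Psi(w)+\Psi^*(r),\qquad\quad rw+\Psi(w)+\Psi^*(r)=0\iff w=(\Psi^*)'(-r). \tag{4}$$

If $\mu$ has density $f$, put $\nu_\mu=\theta(F,F')K\sigma$ and
$$\mathcal R(\mu,\mathcal U)=\frac14\int\Psi\Big(\frac{d\mathcal U}{d\nu_\mu}\Big)d\nu_\mu,\qquad
\mathcal D_{\Psi^*}(\mu)=\int G(F,F')K\,d\sigma,\qquad
\mathcal D(f)=\frac14\int E\,K\,d\sigma .$$
Here $\mathcal R=+\infty$ unless $\mathcal U\ll\nu_\mu$, and
$$E=(F'-F)(\log F'-\log F).$$
As usual, $E=0$ if $F=F'=0$, and $E=+\infty$ if exactly one of $F,F'$ vanishes. If $\mu$ has no density, then $\mathcal D_{\Psi^*}(\mu)=+\infty$ and the value of $\mathcal R\ge0$ plays no role. Finally, set
$$\mathcal A(\mu,\mathcal U)=\int_0^T\big[\mathcal D_{\Psi^*}(\mu_t)+\mathcal R(\mu_t,\mathcal U_t)\big]dt,\qquad
\mathcal L_T(\mu,\mathcal U)=\mathcal H(\mu_T)-\mathcal H(\mu_0)+\mathcal A(\mu,\mathcal U).$$

**Theorem.** *Assume (K), and let $\mu$ satisfy (H).*

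**(a) Chain rule.** *If $(\mu,\mathcal U)\in\mathrm{TCRE}_T$ and $\mathcal A(\mu,\mathcal U)<\infty$, then $\mu$ has a density $f\in C([0,T];L^1)$, and for all $t\in[0,T]$*
$$\mathcal H(f_t)-\mathcal H(f_0)=\frac14\int_0^t\!\!\int_{\{F_\tau F'_\tau>0\}}\overline\nabla\log f_\tau\,d\mathcal U_\tau\,d\tau .$$
*The integral converges absolutely, so $t\mapsto\mathcal H(f_t)$ is absolutely continuous.*

**(b) Entropy identity.** *If $\mu$ has a density $f$ that is a weak solution, then $(\mu,\mathcal U^f)\in\mathrm{TCRE}_T$,*
$$\mathcal A(\mu,\mathcal U^f)=\int_0^T\mathcal D(f_t)\,dt<\infty,$$
*and*
$$\mathcal H(f_t)-\mathcal H(f_0)=-\int_0^t\mathcal D(f_\tau)\,d\tau\qquad\text{for all }t\in[0,T].$$

**(c) Variational characterisation.** *If $(\mu,\mathcal U)\in\mathrm{TCRE}_T$, then $\mathcal L_T(\mu,\mathcal U)\ge0$. Equality holds if and only if $\mu$ has a density $f$ that is a weak solution and $\mathcal U_t=\mathcal U_t^f$ for a.e. $t$.*

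In [EH] the zeros of $\mathcal L_T$ are described as the weak solutions with $\int_0^T\mathcal D_{\Psi^*}\,dt<\infty$ (Theorem 1.1), or with $\int_0^T\mathcal D\,dt<\infty$ (§4.4). By (b), both conditions hold automatically, so both versions follow. The condition $\mathcal U=\mathcal U^f$ is implicit in the statement of [EH] and explicit in its proof.

## 3. The truncation error

For a Borel function $f:\mathbb R^{2d}\to[0,\infty)$, let
$$N(f)=\int\langle v-v_*\rangle^p\,ff_*\,dx\,dx_*\,dv\,dv_* .$$
For a probability density, $N(f)\le2^{p+1}\int\langle v\rangle^pf$. Hence a curve of densities satisfying (H) also satisfies
$$\int_0^TN(f_t)\,dt<\infty. \tag{5}$$
From now on we fix
$$\varepsilon=\frac1{2(d+p)+1}.$$

**Lemma 1.** *There is a constant $C=C(d,p,C_K)$ such that*
$$\int_\Omega (f')^{\varepsilon}f^{1-\varepsilon}f_*\,K\,d\sigma\le C\,N(f).$$

*Proof.* Let $u=v-v_*$, and let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$. Then $v'-v_*=\Pi_\omega u$. Let $s=|\Pi_\omega u|/|u|$ be the sine of the angle between $u$ and $\omega$, so that $0<s\le1$ almost everywhere. We claim that, for Borel $h\ge0$,
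$$\int_{\mathbb R^d}\int_{S^{d-1}}s^d\,h(\Pi_\omega u)\,d\omega\,du=|S^{d-1}|\int_{\mathbb R^d}h. \tag{6}$$
Neither side changes when $h$ is composed with a rotation: on the left, rotate $u$ and $\omega$ together. Averaging over rotations, we may therefore assume $h(w)=h_0(|w|)$. In polar coordinates $u=re$, the number $s$ depends only on $(e,\omega)$. So (6) follows from
$$\int_0^\infty s^d\,h_0(sr)\,r^{d-1}dr=\int_0^\infty h_0(r)\,r^{d-1}dr .$$

Since $(d+p)\varepsilon=(1-\varepsilon)/2$, we have
$$(f')^\varepsilon f^{1-\varepsilon}=(s^{d+p}f')^{\varepsilon}\,(s^{-1/2}f)^{1-\varepsilon}\le s^{d+p}f'+s^{-1/2}f .$$
Moreover $s\langle u\rangle\le\langle\Pi_\omega u\rangle$. Thus, for fixed $x,v_*$ and $h(w)=\langle w\rangle^pf(x,v_*+w)$,
$$\langle u\rangle^p(f')^\varepsilon f^{1-\varepsilon}\le s^d\,h(\Pi_\omega u)+s^{-1/2}h(u).$$
Integrate in $(v,\omega)$. For the first term use (6), and for the second use
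$$\int_{S^{d-1}}s^{-1/2}\,d\omega=|S^{d-2}|\int_0^\pi(\sin\alpha)^{d-5/2}\,d\alpha<\infty .$$
The result is at most $C_d\int\langle v-v_*\rangle^pf(x,v)\,dv$. Now multiply by $C_Kf_*$ and integrate in $(x,x_*,v_*)$. ∎

On $\Omega_T$, where $\Omega_t=[0,t]\times\Omega$, we use the measure
$$dm=K\,d\sigma\,dt .$$
It is invariant under collision and exchange. The truncated logarithm is
$$\ell_n(r)=\max\{-n,\min\{\log r,\,n\}\},\qquad \ell_n(0)=-n .$$
For a Borel function $f:[0,T]\times\mathbb R^{2d}\to[0,\infty)$, define on $\Omega_T$
$$\xi_n=\overline\nabla\ell_n(f),\qquad M=\max(F,F'),\qquad P=\{FF'>0\}.$$
Where $M>0$, let $\xi=\log F'-\log F\in[-\infty,\infty]$. On that set $\xi_n\to\xi$ pointwise, also where $\xi$ is infinite.

**Lemma 2.** *If $f$ satisfies (5), there is a Borel function $\lambda\ge0$ on $\Omega_T$ with*
$$\int e^{\varepsilon\lambda}M\,dm<\infty \tag{7}$$
*such that, for every $n$,*
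$$|\xi_n|\le|\xi|+\lambda\quad\text{on }P, \tag{8}$$
$$-\lambda M\le(F'-F)\,\xi_n\le E+\lambda M\quad\text{on }\Omega_T. \tag{9}$$

*Proof.* Where $M=0$, put $\lambda=0$; there is nothing to check.

Consider the set where $F\ge F'$ and $F>0$. There put
$$a=\log\frac{f'}f,\qquad b=\log\frac{f'_*}{f_*},\qquad\lambda=a^++b^+ ,$$
with $a,b\in[-\infty,\infty)$. The function $\ell_n$ is a non-decreasing, $1$-Lipschitz function of $\log r$. Hence $\ell_n(f')-\ell_n(f)$ lies between $0$ and $a$, and $\ell_n(f_*')-\ell_n(f_*)$ lies between $0$ and $b$. Adding these and using $\xi=a+b$ gives
$$\xi-\lambda=-a^--b^-\le\xi_n\le a^++b^+=\lambda .$$
Since $0\le F-F'\le M$, this yields (8) and (9) on this set.

Because $a+b\le0$, at most one of $a,b$ is positive. So $\lambda=\max(0,a,b)$, and
$$e^{\varepsilon\lambda}M\le ff_*+(f')^\varepsilon f^{1-\varepsilon}f_*+(f'_*)^\varepsilon f_*^{1-\varepsilon}f .$$
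The first term is $m$-integrable by (K) and (5), and the second by Lemma 1 and (5). The third is the image of the second under the exchange.

On the remaining set $\{F'>F\}$, define $\lambda$ by composing the function just constructed with the collision. The collision swaps $F$ and $F'$, changes the signs of $\xi$ and $\xi_n$, and preserves $M$, $E$ and $m$. So (7)–(9) hold there too. ∎

## 4. Truncated entropies along characteristics

**Lemma 3.** *Let $(\mu,\mathcal U)\in\mathrm{TCRE}_T$ satisfy (H), and suppose that $d\mathcal U_t\,dt=U\,dm$ with $U\in L^1(m)$. Then $\mu$ has a jointly Borel density $f\in C([0,T];L^1)$, and for every $t\in[0,T]$*
$$\mathcal H(f_t)-\mathcal H(f_0)=\lim_{n\to\infty}\frac14\int_{\Omega_t}\xi_n\,U\,dm\qquad\text{in }(-\infty,+\infty]. \tag{10}$$

*Proof.* Put
$$q_t(x,v)=\frac14\int(U'+U'_*-U-U_*)\,K\,dx_*\,dv_*\,d\omega .$$
By the invariance of $m$, we have $q\in L^1([0,T]\times\mathbb R^{2d})$ and
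$$\int\varphi\,q\,dx\,dv\,dt=\frac14\int\overline\nabla\varphi\;U\,dm\qquad\text{for all bounded Borel }\varphi(t,x,v). \tag{11}$$
Products $\chi(t)\varphi(x,v)$ span a dense subspace of the test functions. So (1) says that $\partial_t\mu+v\cdot\nabla_x\mu=q$ in distributions. Testing with $\chi(t)\varphi(x-tv,v)$ gives
$$\frac d{dt}\int\varphi(x-tv,v)\,d\mu_t=\int\varphi(x,v)\,q_t(x+tv,v)\,dx\,dv .$$
The integral on the left is continuous in $t$, and $\mu_0$ has a density $f_0$ by (H). Therefore every $\mu_t$ has a density, given by
$$f_t(x+tv,v)=f_0(x,v)+\int_0^tq_\tau(x+\tau v,v)\,d\tau. \tag{12}$$
Free transport is a strongly continuous group of isometries of $L^1$, so $f\in C([0,T];L^1)$.

For $(x,v)$ outside a Borel null set, the right side of (12) is absolutely continuous in $t$ and non-negative at rational times, hence at all times. We use (12) to define $f$ pointwise, with $f=0$ on the exceptional characteristics.

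The function $\beta_n(r)=\int_0^r\ell_n$ is $C^1$ and Lipschitz on $[0,\infty)$. Apply the one-variable chain rule to (12), integrate in $(x,v)$, and use (11) with $\varphi=\mathbf 1_{[0,t]}\,\ell_n(f)$. This gives
$$\int\beta_n(f_t)-\int\beta_n(f_0)=\int_0^t\!\!\int\ell_n(f_\tau)\,q_\tau\,dx\,dv\,d\tau=\frac14\int_{\Omega_t}\xi_n\,U\,dm .$$

Finally, write
$$\beta_n(r)=\int_0^r\min(\log^+\rho,n)\,d\rho-\int_0^r\min(\log^-\rho,n)\,d\rho .$$
Both terms increase with $n$, the second is at most $r+r\log^-r$, and $\beta_n(r)\to r\log r-r$. By (2) and monotone convergence, $\int\beta_n(f_t)\to\mathcal H(f_t)-1$ for every $t$. Since $\mathcal H(f_0)$ is finite, (10) follows. ∎

## 5. Proof of the theorem

Write $\Theta=\theta(F,F')$. Then $\Theta\le M$ and $P=\{\Theta>0\}$. By (3) and (4), at every point of $P$ and for every real $U$,
$$\xi U+\Psi(U/\Theta)\,\Theta+\Psi^*(\xi)\,\Theta\ \ge\ 0,\quad\text{with equality if and only if }U=F-F'. \tag{13}$$

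**Proof of (a).** Since $\mathcal A<\infty$, for a.e. $t$ the measure $\mu_t$ has a density and $\mathcal U_t\ll\nu_{\mu_t}\ll K\sigma$. By the Radon–Nikodym theorem, $d\mathcal U_t\,dt=U\,dm$ with $U\in L^1(m)$. So Lemma 3 applies, and Lemma 2 applies to the resulting density $f$. Moreover, $U=0$ $m$-a.e. outside $P$, and
$$\mathcal A(\mu,\mathcal U)=\frac14\int_P\big[\Psi(U/\Theta)+\Psi^*(\xi)\big]\Theta\,dm+\int_{P^c}G(F,F')\,dm. \tag{14}$$

Let $\delta=\varepsilon/c_2$. Young's inequality and the growth bound on $\Psi^*$ give, on $P$,
$$|\xi U|\le\Psi(U/\Theta)\,\Theta+\Psi^*(\xi)\,\Theta,\qquad\quad
\delta\lambda|U|\le\Psi(U/\Theta)\,\Theta+c_1e^{\varepsilon\lambda}M .$$
Both right sides are integrable, by (14) and (7). By (8), the functions $\xi_nU$ therefore have the integrable majorant $(|\xi|+\lambda)|U|$ on $P$. Dominated convergence in (10) gives
$$\mathcal H(f_t)-\mathcal H(f_0)=\frac14\int_{P\cap\Omega_t}\xi\,U\,dm, \tag{15}$$
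which is (a).

**Proof of (b).** By (K) and (5), $\int F'\,dm=\int F\,dm<\infty$. So $(\mu,\mathcal U^f)\in\mathrm{TCRE}_T$, and Lemma 3 applies with $U=F-F'$:
$$\mathcal H(f_0)-\mathcal H(f_t)=\lim_{n\to\infty}\frac14\int_{\Omega_t}(F'-F)\,\xi_n\,dm. \tag{16}$$
The integrands converge pointwise to $E$. By (9) they are bounded below by $-\lambda M$, which is integrable by (7). Fatou's lemma gives
$$\int_0^T\mathcal D(f_t)\,dt=\frac14\int E\,dm\le\mathcal H(f_0)-\mathcal H(f_T)<\infty .$$
Now both bounds in (9) are integrable, and dominated convergence in (16) gives the entropy identity.

Since $E<\infty$ $m$-a.e., we have $F=F'=0$ $m$-a.e. outside $P$. Thus $U$, $G(F,F')$ and $E$ vanish there. In particular $\mathcal U^f_t\ll\nu_{\mu_t}$ for a.e. $t$, so (14) is valid. On $P$, the equality case of (13) gives
$$\big[\Psi(U/\Theta)+\Psi^*(\xi)\big]\Theta=-\xi U=E .$$
Hence $\mathcal A(\mu,\mathcal U^f)=\int_0^T\mathcal D(f_t)\,dt$.

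**Proof of (c).** If $\mathcal A=\infty$, then $\mathcal L_T=+\infty$, because $\mathcal H(\mu_0)$ is finite and $\mathcal H(\mu_T)>-\infty$. If $\mathcal A<\infty$, add (14) and (15):
$$\mathcal L_T(\mu,\mathcal U)=\frac14\int_P\big[\xi U+\Psi(U/\Theta)\,\Theta+\Psi^*(\xi)\,\Theta\big]dm+\int_{P^c}G(F,F')\,dm .$$
Both integrands are non-negative, so $\mathcal L_T\ge0$.

If $\mathcal L_T=0$, both integrands vanish $m$-a.e. On $P$ this means $U=F-F'$, by (13). On $P^c$ it means $F=F'$, so again $U=0=F-F'$. Thus $\mathcal U_t=\mathcal U^f_t$ for a.e. $t$. Since $f\in C([0,T];L^1)$ by (a), $f$ is a weak solution.

Conversely, if $f$ is a weak solution, then (b) gives $\mathcal L_T(\mu,\mathcal U^f)=0$. ∎

**Remark (local collisions).** The estimate in Lemma 1 is proved for fixed $x$ and $x_*$, and delocalisation is used only to deduce (5) from (H). Putting $x_*=x$ and omitting $dx_*$ throughout therefore proves the theorem for the classical inhomogeneous Boltzmann equation, for curves of densities that satisfy (H) and
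$$\int_0^T\!\!\int\langle v-v_*\rangle^pf_t(x,v)f_t(x,v_*)\,dx\,dv\,dv_*\,dt<\infty .$$
In that setting this bound is an additional hypothesis: it does not follow from bounds on mass, energy and entropy.
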